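\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dif}{\mathrm d}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\bl}{\mathbf l}
\newcommand{\bj}{\mathbf j}
\newcommand{\bK}{\mathbf K}
\newcommand{\bR}{\mathbf R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Multiparameter bilinear Hilbert transforms along polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

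\begin{abstract}
Muscalu, Pipher, Tao and Thiele showed that the tensor square of the bilinear Hilbert transform satisfies no $L^p$ estimates. We prove that curvature removes this obstruction. A tensor product of any number of bilinear Hilbert transforms along curved polynomial pairs maps $L^p\times L^q$ to $L^r$, and it remains bounded when one classical bilinear Hilbert transform is added to the product. For the curves $(t,-t^a)$ this determines exactly which products are bounded, and if all factors are curved we obtain the whole range $1<p,q<\infty$. The proof rests on a smoothing inequality in Schatten classes, which can be combined with Banach-valued time--frequency analysis and survives the addition of further parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:1}

\subsection{Main result}
Throughout the paper $p,q\in(1,\infty)$ and $\frac1r=\frac1p+\frac1q$. In the late 1990s, Lacey and Thiele \cite{LT1,LT2} proved that the bilinear Hilbert transform
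\[
B_\lambda(u,v)(x)\coloneqq\pv\int_\RR u(x-t)\,v(x-\lambda t)\,\frac{\dif t}{t},\qquad\lambda\in\RR\setminus\{0,1\},
\]
maps $L^p(\RR)\times L^q(\RR)$ to $L^r(\RR)$ whenever $r>\frac23$. A tensor product of $L^p$ bounded linear operators is bounded by Fubini's theorem. In 2004 it turned out that the bilinear Hilbert transform behaves very differently.

\begin{theorem}[Muscalu, Pipher, Tao and Thiele {\cite[Theorem 7.1]{MPTT}}]\label{thm:MPTT}
There are no $p,q\in(1,\infty)$ for which the operator
\[
(B_{-1}\otimes B_{-1})(f,g)(x)=\pv\int_{\RR^2}f(x-t)\,g(x+t)\,\frac{\dif t}{t_1t_2}
\]
is bounded from $L^p(\RR^2)\times L^q(\RR^2)$ to $L^r(\RR^2)$.
\end{theorem}

The counterexample is a truncation of $f(x)=g(x)=e^{ix_1x_2}$, and it depends on the linearity of the shifts. On the other hand, starting with the work of Li \cite{Li}, there is a well developed one-parameter theory in which the line $(t,\lambda t)$ is replaced by a curve. This leads to the problem of whether curvature restores boundedness in several parameters, and if so, how many of the factors have to be curved. We show that it is enough that all factors but one are curved.

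Let $P,Q\in\RR[t]$ be nonzero polynomials with $P(0)=Q(0)=0$. We call the pair $(P,Q)$ \emph{curved} if $P$ and $Q$ have different degrees and different orders of vanishing at the origin. For such a pair, $\kappa(P,Q)$ is the largest multiplicity of a nonzero real root of $P'-Q'$, and $\kappa(P,Q)\coloneqq1$ if there is no such root. The pairs $(t,\lambda t)$ with $\lambda\notin\{0,1\}$ are called \emph{flat}. Given a list $\mathcal P=((P_1,Q_1),\dots,(P_n,Q_n))$ and Schwartz functions $f,g$ on $\RR^n$, define
\begin{equation}\label{eq:H}
\mathcal H_{\mathcal P}(f,g)(x)\coloneqq\pv\int_{\RR^n}f\big((x_i-P_i(t_i))_{i=1}^n\big)\,g\big((x_i-Q_i(t_i))_{i=1}^n\big)\,\frac{\dif t}{t_1\cdots t_n}.
\end{equation}

\begin{theorem}[Multiparameter bilinear Hilbert transforms along curves]\label{thm:main}
Let $n\in\ZZ_+$ and $p,q\in(1,\infty)$. Let $\kappa$ be the maximum of $\kappa(P_i,Q_i)$ over the curved pairs in $\mathcal P$, or $1$ if there are none. The inequality
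\begin{equation}\label{eq:main}
\|\mathcal H_{\mathcal P}(f,g)\|_{L^r(\RR^n)}\lesssim_{\mathcal P,p,q}\|f\|_{L^p(\RR^n)}\|g\|_{L^q(\RR^n)}
\end{equation}
holds in each of the following cases.
\begin{enumerate}[label={\rm(\roman*)}]
\item \textit{(Curved case)} All pairs in $\mathcal P$ are curved and $r>\frac{\kappa}{\kappa+1}$.
\item \textit{(Mixed case)} One pair in $\mathcal P$ is flat, the others are curved, and $r>\max\{\frac23,\frac{\kappa}{\kappa+1}\}$.
\end{enumerate}
\end{theorem}

We add a few comments on this statement.

\begin{enumerate}[label={\arabic*.}]
\item For $n=1$, case (i) belongs to the one-parameter theory. Li \cite{Li} proved the $L^2\times L^2\to L^1$ estimate for monomials, and Lie \cite{Lie} treated a general class of non-flat curves. Li and Xiao \cite{LX} found the range of exponents for $P(t)=t$, and Dong \cite{Dong} considered two polynomials. To the best of our knowledge, no estimate for \eqref{eq:H} was known when $n\ge2$, even for two parabolas.

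\item Nothing is lost in (i) by passing to several parameters. Suppose that $P(t)=t$ and that $t_0$ is a root of $1-Q'$ of multiplicity $\kappa$. As in \cite{LX}, apply the one-parameter operator to bumps of width $\delta$ centered at $-t_0$ and $-Q(t_0)$. The output has size $\gtrsim\delta$ on an interval of length $\simeq\delta^{1/(\kappa+1)}$, which forces $r\ge\frac\kappa{\kappa+1}$. Tensor products of test functions carry this restriction over to \eqref{eq:main}. Thus, for the pairs $(t,Q(t))$, the range in (i) is optimal up to the endpoint.

\item The number $\frac23$ in (ii) enters only through the sparse bound of Culiuc, Di Plinio and Ou \cite{CDO}. For $B_\lambda$ alone, the range $\frac12<r\le\frac23$ is the subject of the recent preprint \cite{Full}. We do not reach that range in (ii).
\end{enumerate}

\subsection{Flat factors vs curved factors}
For monomial curves, Theorems \ref{thm:MPTT} and \ref{thm:main} combine into a dichotomy.

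\begin{corollary}\label{cor}
Let $a_1,\dots,a_n\in\ZZ_+$. The operator
\[
(f,g)\mapsto\pv\int_{\RR^n}f(x_1-t_1,\dots,x_n-t_n)\,g(x_1+t_1^{a_1},\dots,x_n+t_n^{a_n})\,\frac{\dif t}{t_1\cdots t_n}
\]
maps $L^p\times L^q$ to $L^r$ for some $p,q\in(1,\infty)$ if and only if at most one $a_i$ equals $1$. It does so for all $p,q\in(1,\infty)$ if no $a_i$ equals $1$, and whenever $r>\frac23$ if exactly one does.
\end{corollary}

Indeed, for $a\ge2$ the pair $(t,-t^a)$ is curved and the roots of $1+at^{a-1}$ are simple. If two exponents equal $1$, then testing on tensor products reduces the claim to Theorem \ref{thm:MPTT}. Let us place this next to other multiparameter results.

\begin{enumerate}[label={\arabic*.}]
\item The tensor product of two Coifman--Meyer paraproducts was estimated in \cite{MPTT}, where the question about one paraproduct and one bilinear Hilbert transform was raised. It was answered by Silva \cite{Sil}. Benea and Muscalu \cite{BM} obtained the range $r>\frac23$ with any number of paraproducts. These are the results closest to (ii), and our treatment of the non-oscillatory terms follows their use of vector-valued inequalities.

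\item Dai and Lu \cite{DL} estimated bi-parameter multipliers singular along two lines, under decay assumptions which exclude $B_{-1}\otimes B_{-1}$. Flat and curved behavior also meet in the one-parameter trilinear operator of Benea, Bernicot and Lie \cite{BBL}. A bilinear smoothing inequality in two dimensions, with combinatorial and ergodic applications, was obtained by He and Zhu \cite{HZ}.

\item Theorem \ref{thm:main} says nothing about two flat factors with different slopes, or about pairs such as $(t,-t+t^2)$, which are neither flat nor curved.
\end{enumerate}

\subsection{Reductions and outline of the proof}
Write points of $\RR^{1+k}$ as $(x,y)$, where $x\in\RR$ and $y\in\RR^k$. In the variable $x$ we place an operator $B$, which is either $B_\lambda$ or the pointwise product. In the other variables we place the truncations
\begin{equation}\label{eq:HN}
H^N_{P,Q}(u,v)(y)\coloneqq\sum_{|j|\le N}\int_\RR u(y-P(t))\,v(y-Q(t))\,\psi(2^{-j}t)\,\frac{\dif t}t,
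\end{equation}
where $\psi$ is the dyadic cutoff from Section \ref{sec:2}. Let $\mathcal S_0$ consist of those Schwartz functions whose Fourier transforms have compact support disjoint from the coordinate hyperplanes.

\begin{theorem}[Uniform estimates for truncations]\label{thm:trunc}
Let $(P_1,Q_1),\dots,(P_k,Q_k)$ be curved pairs, and let $p,q\in(1,\infty)$ satisfy $r>\frac\kappa{\kappa+1}$. If $B=B_\lambda$, assume also that $r>\frac23$. Then, uniformly in all large $N$,
\[
\big\|(B\otimes H^N_{P_1,Q_1}\otimes\dots\otimes H^N_{P_k,Q_k})(f,g)\big\|_{L^r(\RR^{1+k})}\lesssim\|f\|_{L^p(\RR^{1+k})}\|g\|_{L^q(\RR^{1+k})},\qquad f,g\in\mathcal S_0.
\]
\end{theorem}

This implies Theorem \ref{thm:main}. For fixed $N$ the truncated operator maps $L^3\times L^3$ to $L^{3/2}$ by Minkowski's inequality, so approximation and Fatou's lemma extend the estimate to all Schwartz functions. For these the truncations converge pointwise as $N\to\infty$, and we use Fatou's lemma again. The choice $B=B_\lambda$ gives (ii). When $B$ is the product, $x$ is a dummy variable and we get (i).

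To prove Theorem \ref{thm:trunc} we write each curved factor as a sum of paraproducts and of oscillatory operators $O_m$, whose phases have size $2^m$. In one parameter one shows that the norm of $O_m$ decays exponentially in $m$. The difficulty is to keep this decay after taking tensor products. The other factors call for $\ell^\infty\times\ell^2\to\ell^2$ estimates, whereas the decay of $O_m$ is an averaged phenomenon. When one shift is much longer than the other, the function with the long shift can resonate on any prescribed window of the short length, though not on many windows at once.

We therefore freeze the function with the long shift and regard it, on each short window, as a linear operator acting on the other function. We prove that the $S^4$ norm of this operator is small on average. All the decay is thus assigned to a \emph{seminorm of one function}, and a seminorm passes through averages in the other variables by Minkowski's inequality. Since Schatten classes are intermediate UMD spaces, the Banach-valued estimates of Di Plinio, Li, Martikainen and Vuorinen \cite{DLMV}, obtained independently by Amenta and Uraltsev \cite{AU}, carry the gain through the flat factor. These are norm estimates, and we localize them by complex interpolation against a sparse bound. The range $r\le1$ comes from weighted $L^1$ inequalities.

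\subsection{Structure of the paper}
Section \ref{sec:2} fixes notation and lists standard inequalities. Section \ref{sec:3} estimates tensor products of abstract building blocks. In Section \ref{sec:4} we decompose \eqref{eq:HN} into such blocks and deduce Theorem \ref{thm:trunc}.

\section{Notation}\label{sec:2}

\subsection{Basic notation}
We write $A\lesssim A'$ if $A\le CA'$, and $A\simeq A'$ if $A\lesssim A'\lesssim A$. The constant may depend on the exponents, on $k$ and $\lambda$, and on the polynomials, but never on $N$, $m$ or the functions. We let $[k]\coloneqq\{1,\dots,k\}$, $\mathbf e(z)\coloneqq e^{2\pi iz}$ and $\tau_au(y)\coloneqq u(y-a)$. Suprema and infima of functions over intervals are essential. The tensor product of bilinear Fourier multipliers is the multiplier whose symbol is the product of their symbols.

\subsection{Maximal functions and regular measures}
For an interval $I$ let $\langle u\rangle_{s,I}\coloneqq(|I|^{-1}\int_I|u|^s)^{1/s}$. Put $M_su(x)\coloneqq\sup_{I\ni x}\langle u\rangle_{s,I}$ and $M\coloneqq M_1$. On $\RR^{1+k}$, the superscript $x$ or $(i)$ indicates that an operator acts in the variable $x$ or $y_i$. By the Fefferman--Stein inequality, $M$ is bounded on $L^p(\ell^a)$ for $p,a\in(1,\infty)$. Hence $M_s$ is bounded on $L^p(\ell^2)$ when $s<\min\{p,2\}$.

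A family of complex measures $\nu$ on $\RR$ is \emph{regular} if $|\nu|\le c\,\delta_0+\Phi(y)\,\dif y$, where $\Phi$ is even and nonincreasing on $(0,\infty)$, and $c+\|\Phi\|_1\lesssim1$. Here $\Phi$ may depend on $\nu$. Regularity is preserved by dilations, by finite sums and by convolutions, and it implies $|\nu|*|u|\lesssim Mu$. If each $\nu_j$ is a tensor product of positive regular measures, then duality and the maximal theorem give
\begin{equation}\label{eq:dual}
\Big\|\sum_j\nu_j*F_j\Big\|_s\lesssim\Big\|\sum_jF_j\Big\|_s,\qquad F_j\ge0,\quad1\le s<\infty.
\end{equation}

\subsection{Littlewood--Paley operators}
Fix an even $\varphi\in C_c^\infty((-2,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$, and let $\psi(\xi)\coloneqq\varphi(\xi)-\varphi(2\xi)$. The operator $S_l$ has symbol $\varphi(2^{-l}\xi)$, and
\[
\Delta_l\coloneqq S_l-S_{l-1},\qquad\tD_l\coloneqq S_{l+2}-S_{l-3}.
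\]
The symbol of $\tD_l$ equals $1$ on $\mathbb A_l\coloneqq\{2^{l-2}\le|\xi|\le2^{l+2}\}$, and the spectrum of $\Delta_lu\cdot S_{l-3}v$ lies in $\mathbb A_l$. We freely use the multiparameter Littlewood--Paley inequality for $\Delta_l$ and $\tD_l$.

Suppose that finitely many Schwartz functions $F_\bl$ have spectra in $\mathbb A_{l_1}\times\dots\times\mathbb A_{l_d}$. Then
\begin{equation}\label{eq:hardy}
\Big\|\sum_\bl F_\bl\Big\|_r\lesssim\Big\|\Big(\sum_\bl|F_\bl|^2\Big)^{1/2}\Big\|_r,\qquad0<r\le1.
\end{equation}
For $d=1$ this is a standard consequence of the square function characterization of $H^r$, see \cite{Gra,Tri}. For general $d$, apply it together with Khintchine's inequality in each variable in turn. This bounds the $r$-th power of the left side by the expectation of $\|\sum_\bl\varepsilon^1_{l_1}\cdots\varepsilon^d_{l_d}F_\bl\|_r^r$, with independent random signs. H\"older's inequality and orthogonality then give \eqref{eq:hardy}.

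We also use the bilinear Riesz--Thorin theorem, which allows target exponents in $(0,\infty)$, see \cite[Section 7.2]{Gra}.

\subsection{Weights}
A weight $v>0$ on $\RR$ belongs to $A_1$ if $Mv\lesssim v$. By the Coifman--Rochberg theorem \cite{CR}, $(Mu)^{1/2}\in A_1$ with an absolute constant, provided that $0<Mu<\infty$ almost everywhere.

We call $w$ \emph{admissible} if $w=v_1^{-a_1}\cdots v_d^{-a_d}$ with $v_i\in A_1$ and $a_i\ge0$. Constants in weighted inequalities may depend on $d$, on the $a_i$ and on the $A_1$ constants. By Chebyshev's inequality, $v_i\lesssim\inf_Iv_i$ outside a subset of $I$ of measure $|I|/(12d)$. Therefore
\begin{equation}\label{eq:w}
|I|\sup_Iw\lesssim\int_Ew\qquad\text{whenever }E\subseteq I\text{ and }|E|\ge|I|/6.
\end{equation}

\subsection{Schatten classes}
We identify a kernel $K(Y,Z)$ with the integral operator it defines on $L^2$. The norm $\|K\|_{S^a}$ is the $\ell^a$ norm of its singular values, and $\|K\|_\op$ is its operator norm. In particular, $\|K\|_{S^2}$ is the $L^2$ norm of the kernel, and
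\begin{equation}\label{eq:schatten}
\|K\|_\op\le\|K\|_{S^4},\qquad\|K\|_\op\le\|K\|_{S^{5/2}}\le\|K\|_{S^2}^{4/5}\|K\|_\op^{1/5}.
\end{equation}

\section{Multiparameter estimates for abstract operators}\label{sec:3}

\subsection{Abstract tensor product theorem}
A \emph{block} is a bilinear operator on $\RR$ of one of the following four types.

\begin{enumerate}[label={\rm(B\arabic*)}]
\item\label{B1} (High--low) $\sum_{l\in\ZZ}(\nu_l*\Delta_lu)(\nu_l'*S_{l-3}v)$, with regular $\nu_l,\nu'_l$.\smallskip

\item\label{B2} (Low--high) $\sum_{l\in\ZZ}(\nu_l*S_{l-3}u)(\nu_l'*\Delta_lv)$, with regular $\nu_l,\nu'_l$.\smallskip

\item\label{B3} (Diagonal) $\sum_{j\in\mathcal J}\int\tau_a\Delta_{n(j)}u\cdot\tau_b\Delta_{n'(j)}v\,\dif\mu_j(a,b)$, where $\mathcal J\subseteq\ZZ$ and $n,n'\colon\mathcal J\to\ZZ$ are injective. The $\mu_j$ are complex measures on $\RR^2$, both marginals of $|\mu_j|$ are regular, and for all admissible $w$ and all $F,G\ge0$,
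\begin{equation}\label{eq:B3}
\int_\RR w\int\tau_aF\,\tau_bG\,\dif|\mu_j|(a,b)\lesssim\int_\RR MF\,MG\,w.
\end{equation}

\item\label{B4} (Single scale, with exponents $\sigma_1,\sigma_2\ge1$) $\int\tau_au\cdot\tau_bv\,\dif\mu(a,b)$, where $\mu$ is a finite measure on $\RR^2$ and there is a finite set $E\subset\RR$ such that, for all admissible $w$ and all $F,G\ge0$,
\begin{equation}\label{eq:B4}
\int_\RR w\int\tau_aF\,\tau_bG\,\dif|\mu|(a,b)\lesssim\int_\RR\Big(\sum_{a\in E}\tau_aM_{\sigma_1}F\Big)\Big(\sum_{b\in E}\tau_bM_{\sigma_2}G\Big)w.
\end{equation}
\end{enumerate}

A block of type \ref{B3} is \emph{oscillatory of order} $m\in\ZZ_+$ if, possibly after interchanging its two arguments, each $\mu_j$ is the image of $\chi_j(s)\,\dif s$ under the map $s\mapsto(L_j\vartheta_j(s),\rho_jL_js)$, and the following conditions hold.

\begin{enumerate}[label={\rm(O\arabic*)}]
\item\label{O1} (Curvature) For an open interval $J_j\subseteq[-C_0,C_0]$, the real functions $\vartheta_j\in C^\infty(J_j)$ and $\chi_j\in C_c^\infty(J_j)$ satisfy
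\[
\|\vartheta_j\|_{C^3}+\|\chi_j\|_{C^1}\le C_0,\qquad|\vartheta_j'|\ge C_0^{-1},\qquad|(1/\vartheta_j')''|\ge C_0^{-1}.
\]
\item\label{O2} (Separation of scales) We have $L_j>0$ and $0<\rho_j\le\rho_0$, where $\rho_0$ is sufficiently small in terms of $C_0$. Moreover, $2^{n(j)}L_j\ge C_0^{-1}2^m$ and $n'(j)\ge n(j)+3$.
\end{enumerate}

The constants appearing in these definitions, including $C_0$, the cardinality of $E$ and the total mass of $|\mu|$, will be called \emph{structural}. In this section implicit constants may depend on them.

\begin{theorem}[Abstract tensor product theorem]\label{thm:abs}
Let $T_1,\dots,T_k$ be blocks and $T\coloneqq B\otimes T_1\otimes\dots\otimes T_k$. Let $f,g\in\mathcal S_0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $p,q\in(1,\infty)$, with $r>\frac23$ if $B=B_\lambda$. If $r\le1$, assume that every block of type \ref{B4} has exponents $\sigma_1<p$ and $\sigma_2<q$. Then
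\[
\|T(f,g)\|_r\lesssim\|f\|_p\|g\|_q.
\]
\item There is an absolute constant $\varepsilon>0$ such that, if some $T_i$ is oscillatory of order $m$, then
\[
\|T(f,g)\|_{3/2}\lesssim2^{-\varepsilon m}\|f\|_3\|g\|_3.
\]
\end{enumerate}
\end{theorem}

We first prepare the one-dimensional estimates, and then prove (a) and (b) in turn.

\subsection{Estimates for the flat factor}
We need two known theorems about $B_\lambda$. A family $\mathcal I$ of intervals is \emph{sparse} if there are pairwise disjoint sets $E_I\subseteq I$, $I\in\mathcal I$, with $|E_I|\ge|I|/6$.

\begin{theorem}[Culiuc, Di Plinio and Ou \cite{CDO}]\label{thm:CDO}
Let $s_1,s_2,s_3\in(1,2)$ and $\frac1{s_1}+\frac1{s_2}+\frac1{s_3}<2$. Then
\[
\Big|\int_\RR B_\lambda(u_1,u_2)\,u_3\Big|\lesssim\sup_{\mathcal I\text{ sparse}}\ \sum_{I\in\mathcal I}|I|\prod_{i=1}^3\langle u_i\rangle_{s_i,I}.
\]
\end{theorem}

This is stated in \cite{CDO} for $C_c^\infty$ functions. Both sides are continuous on $(L^3)^3$, so it holds for all $u_i\in L^3(\RR)$.

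A Banach space is \emph{$a$-intermediate UMD} if it is the complex interpolation space $[X,H]_{2/a}$ between a UMD space $X$ and a Hilbert space $H$.

\begin{theorem}[Di Plinio, Li, Martikainen and Vuorinen \cite{DLMV}; see also \cite{AU}]\label{thm:DLMV}
For $i\in[3]$ let $X_i$ be $a_i$-intermediate UMD, and let $a_i<p_i<\infty$ with $\sum_i1/p_i=1$. For any bounded trilinear form on $X_1\times X_2\times X_3$, the corresponding extension of $\int B_\lambda(u_1,u_2)u_3$ to functions $u_i\in\mathcal S(\RR)\otimes X_i$ is bounded on $\prod_iL^{p_i}(\RR;X_i)$.
\end{theorem}

We use this only for $p_1=p_2=p_3=3$ and the form $(K,v,h)\mapsto\int Kv\cdot h$ on $S^{5/2}\times L^2\times L^2$. All three spaces are $\frac{11}4$-intermediate UMD.

In the next lemma, $s_1,s_2,s_3$ are as in Theorem \ref{thm:CDO} if $B=B_\lambda$, and $s_1=s_2=s_3=1$ if $B$ is the product.

\begin{lemma}\label{lem:weighted}
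Let $w$ be admissible and let $u,v,u_\bl,v_\bl$ be Schwartz functions on $\RR$. Then
\begin{equation}\label{eq:dom}
\int_\RR|B(u,v)\,h|\,w\lesssim\int_\RR M_{s_1}u\,M_{s_2}v\,M_{s_3}h\,w
\end{equation}
for every measurable $h$. Moreover, if $(\sum_\bl|M_{s_1}u_\bl\,M_{s_2}v_\bl|^2)^{1/2}\le FG$ for bounded $F,G\ge0$, then
\begin{equation}\label{eq:vecdom}
\int_\RR\Big(\sum_\bl|B(u_\bl,v_\bl)|^2\Big)^{1/2}w\lesssim\int_\RR MF\,MG\,w.
\end{equation}
\end{lemma}

\begin{proof}
Both claims are trivial for the product, so let $B=B_\lambda$. In \eqref{eq:dom} we may assume that $h$ is bounded and compactly supported, and that $B(u,v)h\ge0$. Apply Theorem \ref{thm:CDO} to $(u,v,hw)$. By \eqref{eq:w},
\[
|I|\langle u\rangle_{s_1,I}\langle v\rangle_{s_2,I}\langle hw\rangle_{s_3,I}\lesssim\int_{E_I}M_{s_1}u\,M_{s_2}v\,M_{s_3}h\,w,
\]
and summing over $I$ gives \eqref{eq:dom}.

In \eqref{eq:vecdom} we may assume that $F$ and $G$ are nonzero. Let $V\coloneqq MF\,MG$. The weight $w'\coloneqq(w/V)^{1/2}$ is admissible. Since $M_{s_3}$ is bounded on $L^2$, duality and \eqref{eq:dom} give
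\[
\|B(u_\bl,v_\bl)w'\|_2\lesssim\|M_{s_1}u_\bl\,M_{s_2}v_\bl\,w'\|_2.
\]
We square and sum over $\bl$. As $FG\le V$, we obtain $\int\sum_\bl|B(u_\bl,v_\bl)|^2\,w/V\lesssim\int Vw$. Now \eqref{eq:vecdom} follows from the Cauchy--Schwarz inequality.
\end{proof}

The following lemma turns the norm estimate of Theorem \ref{thm:DLMV} into a bound by maximal functions, which can be summed over the other parameters. Let $D$ be a bounded interval. For functions $K(x,Y,Z)$, $v(x,Z)$ and $h(x,Y)$ of $x\in\RR$ and $Y,Z\in D$, put
\[
\Lambda(K,v,h)\coloneqq\int_{D^2}\int_\RR B\big(K(\cdot,Y,Z),v(\cdot,Z)\big)(x)\,h(x,Y)\,\dif x\,\dif Y\dif Z.
\]

\begin{lemma}\label{lem:local}
Suppose that $K,v,h$ are measurable, bounded and rapidly decreasing in $x$, uniformly in $Y$ and $Z$. Then, with $\theta=\frac1{71}$ and $s=\frac74$,
\[
|\Lambda(K,v,h)|\lesssim\Big(\int_\RR M\|K\|_{S^{5/2}}\,M\|v\|_2\,M\|h\|_2\Big)^\theta\Big(\int_\RR\|M_sK\|_{S^2}\|M_sv\|_2\|M_sh\|_2\Big)^{1-\theta}.
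\]
The norms are taken in $Y,Z$ for fixed $x$, and the maximal operators act in $x$.
\end{lemma}

\begin{proof}
Denote the two integrals by $I_1$ and $I_0$, in this order. If $B$ is the product, each of them dominates $|\Lambda(K,v,h)|$. So let $B=B_\lambda$, and assume that $K,v,h$ are nonzero. Set
\[
F_1\coloneqq M\|K\|_{S^{5/2}},\quad F_2\coloneqq M\|v\|_2,\quad F_3\coloneqq M\|h\|_2,\qquad w_i\coloneqq(F_1F_2F_3)^{1/3}/F_i,
\]
and $\Phi(\zeta)\coloneqq\Lambda(w_1^\zeta K,w_2^\zeta v,w_3^\zeta h)$.

The form $\Lambda$ is continuous on $L^3(\RR\times D^2)\times L^3(\RR\times D)^2$. By density, the bound of Theorem \ref{thm:DLMV} is valid on this space. Each $F_i$ is bounded above, and bounded below by a positive multiple of $(1+|x|)^{-1}$. Hence $\Phi$ is entire and bounded on vertical strips.

Let $\operatorname{Re}\zeta=1$. The functions $\|w_1^\zeta K\|_{S^{5/2}}$, $\|w_2^\zeta v\|_2$ and $\|w_3^\zeta h\|_2$ are all at most $(F_1F_2F_3)^{1/3}$. Theorem \ref{thm:DLMV} gives $|\Phi(\zeta)|\lesssim I_1$.

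Let $\operatorname{Re}\zeta=-\frac1{70}$. Since $F_i^{1/2}\in A_1$, for every interval $I$ we have
\[
\langle w_i^\zeta\rangle_{35,I}\lesssim\big(\inf_IF_i\big)^{1/70}\prod_{i'=1}^3\big(\inf_IF_{i'}\big)^{-1/210},\qquad\text{and so}\qquad\prod_{i=1}^3\langle w_i^\zeta\rangle_{35,I}\lesssim1.
\]
As $\frac35=\frac47+\frac1{35}$, H\"older's inequality yields $\prod_i\langle w_i^\zeta u_i\rangle_{5/3,I}\lesssim\prod_i\langle u_i\rangle_{s,I}$ for any functions $u_i$. We apply Theorem \ref{thm:CDO} with $s_1=s_2=s_3=\frac53$ for each fixed $Y,Z$, and then the Cauchy--Schwarz inequality in $(Y,Z)$. This gives
\[
|\Phi(\zeta)|\lesssim\int_{D^2}\int_\RR M_sK(x,Y,Z)\,M_sv(x,Z)\,M_sh(x,Y)\,\dif x\,\dif Y\dif Z\le I_0.
\]
The three lines lemma at $\zeta=0$ finishes the proof.
\end{proof}

\subsection{Smoothing in Schatten classes}
Consider an oscillatory block of order $m$. Fix a nonnegative $\phi\in C_c^\infty((0,1))$ with integral $1$, and let $D\coloneqq[-C_0-1,C_0+1]$. For $z\in\RR$ and $Y,Z\in D$ define
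\begin{align*}
\bK_j[u](z;Y,Z)&\coloneqq\phi(Y)\,\chi_j(Y-Z)\,u\big(z+\rho_jL_jY-L_j\vartheta_j(Y-Z)\big),\\
\bR_j[v](z;Z)&\coloneqq v(z+\rho_jL_jZ).
\end{align*}
The substitutions $y=z+\rho_jL_jY$ and $s=Y-Z$ show that
\begin{equation}\label{eq:window}
\int_\RR h\int\tau_au\,\tau_bv\,\dif\mu_j(a,b)=\int_\RR\int_{D^2}\bK_j[u](z;Y,Z)\,\bR_j[v](z;Z)\,\bR_j[h](z;Y)\,\dif Y\dif Z\,\dif z.
\end{equation}
The argument of $u$ in $\bK_j[u]$ stays within $O(L_j)$ of $z$, and its derivatives in $Y$ and in $Z$ have size $\simeq L_j$. A change of variables, combined with Schur's test for the last bound, gives positive regular measures $\nu_j$ such that
\begin{equation}\label{eq:trivial}
\|\bK_j[u]\|_{S^2}^2\le\nu_j*|u|^2,\qquad\|\bR_j[v]\|_2^2\le\nu_j*|v|^2,\qquad\|\bK_j[u]\|_\op\lesssim Mu
\end{equation}
pointwise in $z$. The next lemma is our substitute for the single-scale decay estimates of \cite{Li,Lie,LX}.

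\begin{lemma}\label{lem:smooth}
For any sequence of indices $j_\alpha\in\mathcal J$ and any Schwartz functions $u_\alpha$,
\[
\Big\|\Big(\sum_\alpha\big\|\bK_{j_\alpha}[\tD_{n(j_\alpha)}u_\alpha]\big\|_\op^2\Big)^{1/2}\Big\|_{L^3(\RR)}\lesssim2^{-m/40}\Big\|\Big(\sum_\alpha|u_\alpha|^2\Big)^{1/2}\Big\|_{L^3(\RR)}.
\]
\end{lemma}

\begin{proof}
We claim that if $u=\tD_{n(j)}u_0$ with $u_0$ a Schwartz function, then
\begin{equation}\label{eq:S4}
\int_\RR\|\bK_j[u](z)\|_{S^4}^4\,\dif z\lesssim2^{-m/5}\|u\|_4^4.
\end{equation}
Assume this for the moment. The linear map $(u_\alpha)\mapsto(\bK_{j_\alpha}[\tD_{n(j_\alpha)}u_\alpha])$, with kernels measured in the operator norm, then has norm $O(2^{-m/20})$ on $L^4(\ell^4)$. By \eqref{eq:trivial} and the Fefferman--Stein inequality it has norm $O(1)$ on $L^{12/5}(\ell^{4/3})$. Complex interpolation at the midpoint gives the lemma.

To prove \eqref{eq:S4}, drop the index $j$ and rescale so that $L=1$. By \ref{O2} and Bernstein's inequality, $u=U'$ for a Schwartz function $U$ with $\|U\|_4\lesssim2^{-m}\|u\|_4$. The left side of \eqref{eq:S4} equals
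\begin{equation}\label{eq:box}
\int_{\RR^5}u(a_{11})\,\overline{u(a_{12})}\,\overline{u(a_{21})}\,u(a_{22})\,\mathcal A\;\dif z\,\dif Y_1\dif Y_2\,\dif Z_1\dif Z_2,
\end{equation}
where
\[
a_{\alpha\beta}\coloneqq z+\rho Y_\alpha-\vartheta(Y_\alpha-Z_\beta),\qquad\mathcal A\coloneqq\prod_{\alpha,\beta\in[2]}\phi(Y_\alpha)\chi(Y_\alpha-Z_\beta).
\]
For $\delta\in(0,1)$ let
\[
\mathcal A_\delta\coloneqq\mathcal A\cdot\big(1-\varphi(\delta^{-1}(Y_1-Y_2))\big)\big(1-\varphi(\delta^{-1}(Z_1-Z_2))\big).
\]
By H\"older's inequality in $z$, replacing $\mathcal A$ by $\mathcal A_\delta$ changes \eqref{eq:box} by $O(\delta\|u\|_4^4)$.

Write $\omega\coloneqq1/\vartheta'$, and introduce
\[
G(Z)\coloneqq\frac{\omega(Y_2-Z)-\omega(Y_1-Z)}{1-\rho\,\omega(Y_2-Z)},\qquad X\coloneqq\partial_z+G(Z_1)\,\partial_{Y_2}-\omega(Y_1-Z_1)\,\partial_{Z_1}-\omega(Y_1-Z_2)\,\partial_{Z_2}.
\]
A direct computation gives, for $\beta\in[2]$,
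\[
Xa_{1\beta}=0,\qquad Xa_{2\beta}=\frac{1-\rho\,\omega(Y_2-Z_\beta)}{\omega(Y_2-Z_\beta)}\,\big(G(Z_\beta)-G(Z_1)\big).
\]
Thus the vector field $X$ annihilates $a_{11}$, $a_{12}$ and $a_{21}$.

On the support of $\mathcal A$, and for $Z$ between $Z_1$ and $Z_2$, both $Y_1-Z$ and $Y_2-Z$ lie in the interval $J$. There
\[
G'(Z)=-\frac{\omega'(Y_2-Z)-\omega'(Y_1-Z)}{1-\rho\,\omega(Y_2-Z)}+O(\rho|Y_1-Y_2|).
\]
Since $|\omega''|\ge C_0^{-1}$ and $\rho_0$ is small, $|G'(Z)|\gtrsim|Y_1-Y_2|$. By the mean value theorem,
\[
|Xa_{22}|\gtrsim|Y_1-Y_2||Z_1-Z_2|\ge\delta^2
\]
on the support of $\mathcal A_\delta$.

We write $u(a_{22})=X(U(a_{22}))/Xa_{22}$ and integrate by parts. No derivative falls on the other three copies of $u$. The divergence of $(\mathcal A_\delta/Xa_{22})X$ is independent of $z$, has bounded support in the other variables, and is $O(\delta^{-4})$. Applying H\"older's inequality in $z$ again, we bound \eqref{eq:box} by
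\[
C(\delta+\delta^{-4}2^{-m})\|u\|_4^4.
\]
The choice $\delta=2^{-m/5}$ proves \eqref{eq:S4}.
\end{proof}

\subsection{Expansion of the tensor product}
For $\alpha\in[4]$ let $D_\alpha\subseteq[k]$ be the set of those $i$ for which $T_i$ has type (B$\alpha$). Collect the summation indices of the blocks in $D_1$, $D_2$, $D_3$ into vectors $\bl_1$, $\bl_2$, $\bj$, and put $\bl\coloneqq(\bl_1,\bl_2)$. Let $\mu_\bj$ be the product of the measures of the blocks in $D_3\cup D_4$. Then
\begin{equation}\label{eq:expand}
T(f,g)=\sum_\bl T_\bl,\qquad T_\bl\coloneqq\sum_\bj\int B(\tau_af_{\bl,\bj},\tau_bg_{\bl,\bj})\,\dif\mu_\bj(a,b).
\end{equation}
Here $B$ acts in $x$, and the translations act in the variables $y_i$ with $i\in D_3\cup D_4$. The functions $f_{\bl,\bj}$ and $g_{\bl,\bj}$ are obtained from
\[
f^\circ_{\bl_1,\bj}\coloneqq\prod_{i\in D_1}\Delta^{(i)}_{l_i}\prod_{i\in D_3}\Delta^{(i)}_{n_i(j_i)}f,\qquad g^\circ_{\bl_2,\bj}\coloneqq\prod_{i\in D_2}\Delta^{(i)}_{l_i}\prod_{i\in D_3}\Delta^{(i)}_{n'_i(j_i)}g
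\]
by convolution with a regular measure in each $y_i$ with $i\in D_1\cup D_2$. All sums are finite because $f,g\in\mathcal S_0$. For $i\in D_1\cup D_2$, the spectrum of $T_\bl$ in $y_i$ lies in $\mathbb A_{l_i}$.

For an array $A=(A_{\bl,\bj})$ of functions set
\[
\fS_1(A)\coloneqq\Big(\sum_{\bl_1,\bj}\sup_{\bl_2}|A_{\bl,\bj}|^2\Big)^{1/2},\qquad\fS_2(A)\coloneqq\Big(\sum_{\bl_2,\bj}\sup_{\bl_1}|A_{\bl,\bj}|^2\Big)^{1/2}.
\]
Let $\fS_{1,\bj}$ and $\fS_{2,\bj}$ be the same expressions with $\bj$ frozen. Clearly,
\begin{equation}\label{eq:mixed}
\Big(\sum_\bl|A_{\bl,\bj}A'_{\bl,\bj}|^2\Big)^{1/2}\le\fS_{1,\bj}(A)\,\fS_{2,\bj}(A').
\end{equation}
We have $|f_{\bl,\bj}|\lesssim\prod_{i\in D_1\cup D_2}M^{(i)}f^\circ_{\bl_1,\bj}$, and this majorant does not depend on $\bl_2$. An analogous bound holds for $g$. Hence the Fefferman--Stein and Littlewood--Paley inequalities give
\begin{equation}\label{eq:SS}
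\|\fS_1(M^x_{s_1}f_{\bl,\bj})\|_p\lesssim\|f\|_p,\qquad\|\fS_2(M^x_{s_2}g_{\bl,\bj})\|_q\lesssim\|g\|_q
\end{equation}
for $1\le s_1<\min\{p,2\}$ and $1\le s_2<\min\{q,2\}$.

\subsection{The range $r\le1$}
We prove Theorem \ref{thm:abs}(a) for $r\le1$. If $B=B_\lambda$, the assumption $r>\frac23$ implies
\[
\max\{\tfrac1p,\tfrac12\}+\max\{\tfrac1q,\tfrac12\}<\tfrac32.
\]
So for either choice of $B$ we can take the exponents in Lemma \ref{lem:weighted} with $s_1<\min\{p,2\}$ and $s_2<\min\{q,2\}$.

Let $\mathcal T\coloneqq(\sum_\bl|T_\bl|^2)^{1/2}$. By \eqref{eq:hardy} it suffices to estimate $\|\mathcal T\|_r$. Let $w$ be a weight on $\RR^{1+k}$ which is uniformly admissible on almost every line parallel to a coordinate axis. Minkowski's inequality, followed by \eqref{eq:mixed} and by \eqref{eq:vecdom} in the variable $x$, gives
\[
\int\mathcal Tw\lesssim\sum_\bj\int w\int\tau_aF_\bj\,\tau_bG_\bj\,\dif|\mu_\bj|(a,b),
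\]
where $F_\bj\coloneqq M^x\fS_{1,\bj}(M^x_{s_1}f_{\bl,\bj})$ and $G_\bj\coloneqq M^x\fS_{2,\bj}(M^x_{s_2}g_{\bl,\bj})$.

Next we apply \eqref{eq:B3} in each variable from $D_3$, then the Cauchy--Schwarz inequality in $\bj$, and finally \eqref{eq:B4} in each variable from $D_4$. The result is
\begin{equation}\label{eq:CF}
\int\mathcal Tw\lesssim\int FGw,\qquad F\coloneqq\mathcal N\Big(\sum_\bj\Big|\prod_{i\in D_3}M^{(i)}F_\bj\Big|^2\Big)^{1/2}.
\end{equation}
Here $\mathcal N$ is the composition over $i\in D_4$ of the operators $\sum_{a\in E}\tau_aM_{\sigma_1}$ acting in $y_i$, and $G$ is defined analogously. The functions $F$ and $G$ do not depend on $w$. Since $\sigma_1<p$ and $\sigma_2<q$, the Fefferman--Stein inequality and \eqref{eq:SS} show that $\|FG\|_r\lesssim\|f\|_p\|g\|_q$.

We conclude by a standard extrapolation argument based on Rubio de Francia's iteration, compare \cite{CMP}. If $FG=0$ almost everywhere, then $\mathcal T=0$ by \eqref{eq:CF} with $w=1$. Otherwise let $\mathcal M\coloneqq M^x+\sum_iM^{(i)}$, let $C$ be its norm on $L^2$, and define $W$ by
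\[
W^{r/2}\coloneqq\sum_{d\ge0}(2C)^{-d}\mathcal M^d\big((FG)^{r/2}\big).
\]
Then $W>0$, $W\ge FG$, $\|W\|_r\lesssim\|FG\|_r$ and $\mathcal M(W^{r/2})\le2CW^{r/2}$. In particular, $w=W^{r-1}$ is allowed in \eqref{eq:CF}. By H\"older's inequality,
\[
\int\mathcal T^r\le\Big(\int\mathcal TW^{r-1}\Big)^r\Big(\int W^r\Big)^{1-r}\lesssim\int W^r\lesssim\|f\|_p^r\|g\|_q^r.
\]

\subsection{The range $r>1$}
From now on the target space is normed. By Minkowski's inequality and translation invariance, we may replace every block of type \ref{B4} by the pointwise product, which has $\mu=\delta_{(0,0)}$ and $\sigma_1=\sigma_2=1$. Then both marginals of $|\mu_\bj|$ are tensor products of regular measures.

\begin{lemma}\label{lem:sum}
Let $p,q\in(2,\infty)$, and suppose that both marginals of each $|\mu_\bj|$ are tensor products of regular measures. For nonnegative arrays $A_{\bl,\bj}$, $A'_{\bl,\bj}$ and $A''_\bl$,
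\[
\sum_{\bl,\bj}\int_{\RR^{1+k}}A''_\bl\int\tau_aA_{\bl,\bj}\,\tau_bA'_{\bl,\bj}\,\dif|\mu_\bj|(a,b)\lesssim\|\fS_1(A)\|_p\|\fS_2(A')\|_q\Big\|\Big(\sum_\bl|A''_\bl|^2\Big)^{1/2}\Big\|_{r'}.
\]
\end{lemma}

\begin{proof}
Let $\nu_\bj$ and $\nu'_\bj$ be the marginals. Use the Cauchy--Schwarz inequality in $\bl$, then \eqref{eq:mixed}, and then the Cauchy--Schwarz inequality in $(\bj,a,b)$. The sum of the integrands is at most
\[
\Big(\sum_\bl|A''_\bl|^2\Big)^{1/2}\Big(\sum_\bj\nu_\bj*\fS_{1,\bj}(A)^2\Big)^{1/2}\Big(\sum_\bj\nu'_\bj*\fS_{2,\bj}(A')^2\Big)^{1/2}.
\]
Now apply H\"older's inequality, and \eqref{eq:dual} with $s=p/2$ and $s=q/2$.
\end{proof}

Let $h$ be a Schwartz function and $h_\bl\coloneqq\prod_{i\in D_1\cup D_2}\tD^{(i)}_{l_i}h$. By the spectral localization of $T_\bl$,
\begin{equation}\label{eq:form}
\int T(f,g)\,h=\sum_\bl\int T_\bl\,h_\bl.
\end{equation}
Suppose first that $p=q\ge4$. For $B=B_\lambda$ choose $s_3\in(1,r')$, and then $s_1=s_2<2$ so close to $2$ that $\sum_i1/s_i<2$. Apply \eqref{eq:dom} with $w=1$ in the variable $x$, and then Lemma \ref{lem:sum} to the arrays $M^x_{s_1}f_{\bl,\bj}$, $M^x_{s_2}g_{\bl,\bj}$ and $M^x_{s_3}h_\bl$. Using \eqref{eq:SS} for $f$ and $g$, and the Fefferman--Stein and Littlewood--Paley inequalities for $h$, we bound \eqref{eq:form} by $C\|f\|_p\|g\|_q\|h\|_{r'}$.

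Interpolating these estimates with the case $r=1$, which has already been proved, we obtain all $p,q\in(1,\infty)$ with $r>1$. Part (a) is established.

\subsection{Exponential decay}
We turn to Theorem \ref{thm:abs}(b), keeping the reduction of the blocks of type \ref{B4}. Interchanging $f$ and $g$ preserves the class of blocks and replaces $B_\lambda$ by $\pm B_{1/\lambda}$. So we may assume that $T_1$ is oscillatory of order $m$ with no interchange of arguments.

Since $n'(j_1)\ge n(j_1)+3$, the term of \eqref{eq:expand} with index $\bj$ has spectrum in $\mathbb A_{n'(j_1)}$ in the variable $y_1$. In the corresponding term of \eqref{eq:form} we may therefore replace $h_\bl$ by $h_{\bl,j_1}\coloneqq\tD^{(1)}_{n'(j_1)}h_\bl$.

Let $\bK_{j_1}$ and $\bR_{j_1}$ act in the variable $y_1$, which we rename $z$. Let $\mu'_\bj$ be $\mu_\bj$ with its factor in that variable replaced by $\delta_{(0,0)}$. By \eqref{eq:window},
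\[
\int T(f,g)\,h=\sum_{\bl,\bj}\int_{\RR^k}\int\Lambda\big(\tau_a\bK_{j_1}[f_{\bl,\bj}],\,\tau_b\bR_{j_1}[g_{\bl,\bj}],\,\bR_{j_1}[h_{\bl,j_1}]\big)\,\dif\mu'_\bj(a,b)\,\dif z\,\dif y_2\cdots\dif y_k.
\]
Lemma \ref{lem:local} and H\"older's inequality bound the modulus of this by $C\Sigma_1^\theta\Sigma_0^{1-\theta}$, where $\Sigma_1$ and $\Sigma_0$ are sums as in Lemma \ref{lem:sum}, formed with the measures $\mu'_\bj$. For $\Sigma_1$ the three arrays are
\[
M^x\|\bK_{j_1}[f_{\bl,\bj}]\|_{S^{5/2}},\qquad M^x\|\bR_{j_1}[g_{\bl,\bj}]\|_2,\qquad\Big(\sum_{j_1}\big(M^x\|\bR_{j_1}[h_{\bl,j_1}]\|_2\big)^2\Big)^{1/2}.
\]
For $\Sigma_0$, by \eqref{eq:trivial}, they may be taken to be
\[
\big(\nu_{j_1}*|M^x_{7/4}f_{\bl,\bj}|^2\big)^{1/2},\qquad\big(\nu_{j_1}*|M^x_{7/4}g_{\bl,\bj}|^2\big)^{1/2},\qquad\Big(\sum_{j_1}\nu_{j_1}*|M^x_{7/4}h_{\bl,j_1}|^2\Big)^{1/2},
\]
with convolutions in $y_1$. We apply Lemma \ref{lem:sum} with $p=q=3$ to both sums.

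In the three norms arising from $\Sigma_0$, move the suprema inside the convolutions and remove the convolutions by \eqref{eq:dual} with $s=\frac32$. Then \eqref{eq:SS}, together with the Fefferman--Stein and Littlewood--Paley inequalities for $h$, gives
\[
\Sigma_0\lesssim\|f\|_3\|g\|_3\|h\|_3.
\]
In the second and third norms arising from $\Sigma_1$, first remove $M^x$ by the Fefferman--Stein inequality and use \eqref{eq:trivial}. The same argument then bounds them by $C\|g\|_3$ and $C\|h\|_3$.

It remains to treat the first norm. The map $\bK_{j_1}$ is linear and commutes with convolutions in the other variables. So Minkowski's inequality in $S^{5/2}$ gives
\[
\|\bK_{j_1}[f_{\bl,\bj}]\|_{S^{5/2}}\lesssim\prod_{i\in D_1\cup D_2}M^{(i)}\|\bK_{j_1}[f^\circ_{\bl_1,\bj}]\|_{S^{5/2}},
\]
and the right side does not depend on $\bl_2$. By the Fefferman--Stein inequality, \eqref{eq:schatten} and H\"older's inequality, the first norm is at most a constant times
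\[
\Big\|\Big(\sum_{\bl_1,\bj}\|\bK_{j_1}[f^\circ_{\bl_1,\bj}]\|_{S^2}^2\Big)^{1/2}\Big\|_3^{4/5}\ \Big\|\Big(\sum_{\bl_1,\bj}\|\bK_{j_1}[f^\circ_{\bl_1,\bj}]\|_\op^2\Big)^{1/2}\Big\|_3^{1/5}.
\]
The norm involving $S^2$ is $O(\|f\|_3)$ by \eqref{eq:trivial}, \eqref{eq:dual} and the Littlewood--Paley inequality. Since $f^\circ_{\bl_1,\bj}=\tD^{(1)}_{n(j_1)}f^\circ_{\bl_1,\bj}$, Lemma \ref{lem:smooth} in the variable $y_1$ shows that the other norm is $O(2^{-m/40}\|f\|_3)$. Consequently,
\[
\Sigma_1\lesssim2^{-m/200}\|f\|_3\|g\|_3\|h\|_3.
\]
Thus (b) holds with $\varepsilon=\theta/200$, and Theorem \ref{thm:abs} is proved.

\section{Multiparameter estimates for Hilbert transforms along curves}\label{sec:4}

To deduce Theorem \ref{thm:trunc} from Theorem \ref{thm:abs}, we need the following one-parameter statement.

\begin{proposition}\label{prop:dec}
Let $(P,Q)$ be curved, and let $\sigma_1,\sigma_2\in[1,\infty)$ satisfy $1\le\frac1{\sigma_1}+\frac1{\sigma_2}<1+\frac1{\kappa(P,Q)}$. For all large $N$ and all $u,v\in\mathcal S_0$,
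\[
H^N_{P,Q}(u,v)=\sum_\alpha c_\alpha\,T_\alpha(U_\alpha u,V_\alpha v)+\sum_{m\ge1}O_m(u,v),
\]
where:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\sum_\alpha|c_\alpha|^{1/2}\lesssim1$, and $U_\alpha,V_\alpha$ are Fourier multipliers with smooth symbols, uniformly bounded on $L^s(\RR)$ for each $s\in(1,\infty)$;
\item each $T_\alpha$ is a block, with exponents $\sigma_1,\sigma_2$ if it has type \ref{B4};
\item each $O_m$ is a sum of $O(1)$ oscillatory blocks of order $m$.
\end{enumerate}
All constants, including the structural ones, are independent of $N$, $\alpha$ and $m$. For given $u,v$ only finitely many terms are nonzero.
\end{proposition}

\subsection{Rescaling}
Let $\operatorname{ord}$ denote the order of vanishing at the origin. Put
\[
(a_j,b_j)\coloneqq\begin{cases}(j\operatorname{ord}P,\ j\operatorname{ord}Q)&\text{if }j<0,\\(j\deg P,\ j\deg Q)&\text{if }j>0.\end{cases}
\]
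Both sequences are strictly increasing. As the pair is curved, $|a_j-b_j|\ge|j|$, and the sign of $a_j-b_j$ depends only on the sign of $j$.

The polynomials $P_{(j)}(t)\coloneqq2^{-a_j}P(2^jt)$ and $Q_{(j)}(t)\coloneqq2^{-b_j}Q(2^jt)$ converge, as $j\to\infty$ and as $j\to-\infty$, to nonconstant monomials of different degrees. We fix $j_0$ so large that
\[
|P_{(j)}'(t)|\simeq|Q_{(j)}'(t)|\simeq1\qquad\text{for }|j|\ge j_0,\quad\tfrac14\le|t|\le4.
\]
We shall enlarge $j_0$ once more below, and we assume $N\ge j_0$.

\subsection{Middle scales}
We show that the sum of the terms with $|j|<j_0$ in \eqref{eq:HN} is a block of type \ref{B4}. The localization near the roots of $P'-Q'$ is as in \cite{LX}. The kernel of this sum is bounded and supported in a compact set $\mathcal C\subset\RR\setminus\{0\}$.

Let $\Xi\coloneqq P-Q$ and $\kappa\coloneqq\kappa(P,Q)$. Let $\mathcal Z$ consist of the nonzero real roots of $\Xi'$ and the point $1$. On $\mathcal C$ we have $|\Xi'(t)|\gtrsim\operatorname{dist}(t,\mathcal Z)^\kappa$. Hence $\mathcal C\setminus\mathcal Z$ is covered by intervals $J$, with $O(1)$ of them for each $t_0\in\mathcal Z$ and each $\delta\in\{1,\frac12,\frac14,\dots\}$, on which
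\[
|t-t_0|\lesssim\delta\qquad\text{and}\qquad|\Xi'(t)|\gtrsim\delta^\kappa.
\]
The image of Lebesgue measure on such a $J$ under $\Xi$ has a density $\varrho$ with $\|\varrho\|_1\lesssim\delta$ and $\|\varrho\|_\infty\lesssim\delta^{-\kappa}$.

Let $I$ be an interval of length $\delta$. For $y\in I$ and $t\in J$ we have $y-P(t)\in CI-P(t_0)$ and $y-Q(t)\in CI-Q(t_0)$, where $CI$ is a concentric dilate of $I$. Let $F_I$ and $G_I$ be the restrictions of $F$ and $G$ to these two intervals, and put $\beta\coloneqq\frac1{\sigma_1}+\frac1{\sigma_2}-1\in[0,\frac1\kappa)$. Substituting $z=y-P(t)$ and using Young's inequality, we get
\begin{align*}
\int_I\int_JF(y-P(t))\,G(y-Q(t))\,\dif t\,\dif y&\le\iint F_I(z)\,G_I(z+z')\,\varrho(z')\,\dif z\,\dif z'\\
&\le\|F_I\|_{\sigma_1}\|G_I\|_{\sigma_2}\|\varrho\|_1^{1-\beta}\|\varrho\|_\infty^\beta\\
&\lesssim\delta^{1-\kappa\beta}\,|I|\,\inf_I\tau_{P(t_0)}M_{\sigma_1}F\cdot\inf_I\tau_{Q(t_0)}M_{\sigma_2}G.
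\end{align*}
Multiply by $\sup_Iw$, use \eqref{eq:w}, and sum over a partition of $\RR$ into such intervals $I$. Since $\kappa\beta<1$, we can then sum over $J$. This proves \eqref{eq:B4} with $E=P(\mathcal Z)\cup Q(\mathcal Z)$.

\subsection{Oscillatory part}
From now on $j_0\le|j|\le N$. The $j$-th term of \eqref{eq:HN} has symbol $\fm_j(2^{a_j}\xi,2^{b_j}\eta)$, where
\[
\fm_j(\xi,\eta)\coloneqq\int_\RR\mathbf e\big(-\xi P_{(j)}(t)-\eta Q_{(j)}(t)\big)\,\psi(t)\,\frac{\dif t}t.
\]
There is an integer $c_0\ge2$ such that the derivative of the phase has size $\gtrsim|\xi|+|\eta|$ outside the cone $2^{2-c_0}|\xi|\le|\eta|\le2^{c_0-2}|\xi|$. The function
\[
\Omega(\xi,\eta)\coloneqq\sum_{m\ge1}\sum_{|c|\le c_0}\psi(2^{-m}\xi)\,\psi(2^{-m-c}\eta)
\]
has bounded derivatives, and it equals $1$ on this cone when $|\xi|\ge2$. Repeated integration by parts shows that the functions
\[
\fs_j\coloneqq(1-\Omega)\,\fm_j
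\]
form a bounded subset of $\mathcal S(\RR^2)$. Also $\fs_j(0,0)=0$, because $\psi$ is even.

Let $O_m$ be the contribution of the $m$-th term of $\Omega$ to the symbols $\Omega\fm_j$. Split it according to the value of $c$, the sign of $j$ and the sign of $t$. Each piece has the form
\[
\sum_j\int_{\pm t>0}\Delta_{m-a_j}u\big(y-2^{a_j}P_{(j)}(t)\big)\,\Delta_{m+c-b_j}v\big(y-2^{b_j}Q_{(j)}(t)\big)\,\psi(t)\,\frac{\dif t}t.
\]
Suppose that $a_j>b_j$; otherwise interchange the arguments. On $\frac14<\pm t<4$ substitute $s=Q_{(j)}(t)$, and put
\[
\vartheta_j\coloneqq P_{(j)}\circ Q_{(j)}^{-1},\qquad L_j\coloneqq2^{a_j},\qquad\rho_j\coloneqq2^{b_j-a_j}\le2^{-j_0}.
\]
As $|j|\to\infty$, the functions $\vartheta_j$ converge with all derivatives to a nonzero multiple of $|s|^\gamma$, on intervals separated from the origin. Here $\gamma>0$ and $\gamma\neq1$. For the limit, $(1/\vartheta')''$ is a nonzero multiple of $|s|^{-1-\gamma}$. Thus \ref{O1} holds for all large $|j|$. Neither $C_0$ nor $c_0$ increases with $j_0$, so a further enlargement of $j_0$ gives \ref{O2}.

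It remains to check the requirements in \ref{B3}. The marginals of $|\mu_j|$ are regular, because $|\vartheta'_j|\simeq1$. The map $(y,s)\mapsto(y-L_j\vartheta_j(s),\,y-\rho_jL_js)$ is injective, with Jacobian $L_j|\vartheta'_j-\rho_j|\simeq L_j$. Hence, for any interval $I$ of length $\rho_jL_j$,
\[
\int_I\int\tau_aF\,\tau_bG\,\dif|\mu_j|(a,b)\lesssim\frac1{L_j}\int_{C\rho_j^{-1}I}F\int_{CI}G\lesssim|I|\,\inf_IMF\,\inf_IMG.
\]
Multiplying by $\sup_Iw$ and summing over $I$ as before, we obtain \eqref{eq:B3}. So each piece is an oscillatory block of order $m$.

\subsection{Inclusion--exclusion for the smooth part}
We now apply to $\fs_j$ the splitting used for linear multiparameter Radon operators by Kosz, Langowski, Mirek and Plewa \cite[Section 4.2]{KLMP}; see also Ricci and Stein \cite{RS}. Write
\begin{equation}\label{eq:IE}
\fs_j(\xi,\eta)=\fs_j(\xi,0)\,\varphi(\eta)+\varphi(\xi)\,\fs_j(0,\eta)+\tilde\fs_j(\xi,\eta).
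\end{equation}
Since $\fs_j(0,0)=0$, the function $\tilde\fs_j$ vanishes on both axes. Thus the functions $\tilde\fs_j/(\xi\eta)$ form a bounded subset of $\mathcal S(\RR^2)$.

Let $\tilde\psi$ be the symbol of $\tD_0$. For $d,d'\in\ZZ$, every derivative of $\tilde\fs_j(2^d\xi,2^{d'}\eta)\tilde\psi(\xi)\tilde\psi(\eta)$ is $O(2^{-|d|-|d'|})$. So the inverse Fourier transform of this function is bounded by
\[
C2^{-|d|-|d'|}(1+|a|)^{-2}(1+|b|)^{-2}.
\]
Decompose $u=\sum_d\Delta_{d-a_j}u$ and $v=\sum_{d'}\Delta_{d'-b_j}v$. The contribution of the symbols $\tilde\fs_j$ becomes $\sum_{d,d'}2^{-|d|-|d'|}T_{d,d'}$, where $T_{d,d'}$ has the form \ref{B3} with $n(j)=d-a_j$ and $n'(j)=d'-b_j$. Each of its measures is dominated by a product of two regular measures, so \eqref{eq:B3} is immediate.

\subsection{Paraproducts}
The first two terms in \eqref{eq:IE} give paraproducts in which the two functions live at unrelated scales, of the kind studied by Muscalu, Tao and Thiele \cite{MTT}. Up to the order of the arguments, each has the form
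\[
\Pi(u,v)=\sum_{i\in\mathcal K}(\Psi_i*u)\,S_{n_i}v=\sum_{i\in\mathcal K}\sum_{l\in\ZZ}\sum_{n\le n_i}(\Psi_i*\Delta_lu)\,\Delta_nv.
\]
Here $\mathcal K\subset\ZZ$ is finite, $n_i$ increases with $i$, and $\widehat{\Psi_i}(\xi)=\theta_i(2^{-i}\xi)$. The functions $\theta_i$ form a bounded subset of $\mathcal S(\RR)$ and vanish at the origin. We put $\Psi_i\coloneqq0$ for $i\notin\mathcal K$.

Consider first the terms with $l\ge n+3$. Writing $i=l+d$, we find that their sum is
\[
\sum_{d\in\ZZ}\ \sum_{l:\,l+d\in\mathcal K}(\Psi_{l+d}*\Delta_lu)\,S_{\min\{n_{l+d},\,l-3\}}v.
\]
The measures $2^{|d|}\tD_l\Psi_{l+d}$ are regular. The operator acting on $v$ is either $S_{l-3}$ or $S_{n_{l+d}}S_{l-3}$. Therefore the inner sum is $2^{-|d|}$ times a block of type \ref{B1}.

The terms with $l\le n+2$ add up to
\begin{equation}\label{eq:rest}
\sum_{n\in\ZZ}\Big(\sum_{i\ge i(n)}\Psi_i*\Big(S_{n-3}u+\sum_{|c|\le2}\Delta_{n+c}u\Big)\Big)\Delta_nv
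\end{equation}
for suitable integers $i(n)$, because $n_i$ is increasing. Let $U$ be the convolution with $\sum_i\Psi_i$. By Mikhlin's theorem it is bounded on $L^s$ for $s\in(1,\infty)$, uniformly in $\mathcal K$. As in the proof of Cotlar's inequality, for any $i_0\in\ZZ$,
\[
\sum_{i\ge i_0}\Psi_i*u=(\mathrm{Id}-S_{i_0})Uu+\nu_{i_0}*u,
\]
where
\[
\widehat{\nu_{i_0}}(2^{i_0}\xi)=\varphi(\xi)\sum_{i\ge i_0}\theta_i(2^{i_0-i}\xi)-(1-\varphi(\xi))\sum_{i<i_0}\theta_i(2^{i_0-i}\xi).
\]
These functions form a bounded subset of $\mathcal S(\RR)$: in the first sum we use $\theta_i(0)=0$, and in the second the rapid decay of $\theta_i$. Hence the measures $\nu_{i_0}$ are regular, and so are the kernels of $\mathrm{Id}-S_{i_0}$.

It follows that \eqref{eq:rest} is a sum of two blocks of type \ref{B2} and ten blocks of type \ref{B3}, each applied to $(u,v)$ or to $(Uu,v)$. In the diagonal blocks, every measure is the product of a regular measure and $\delta_0$. This completes the proof of Proposition \ref{prop:dec}.

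\subsection{Final summation}
\begin{proof}[Proof of Theorem \ref{thm:trunc}]
The set of points $(\frac1p,\frac1q)$ allowed in the theorem is open and convex, and it contains $(\frac13,\frac13)$. Choose a point $(\frac1{p_1},\frac1{q_1})$ of this set and $\gamma\in(0,1)$ such that
\[
\Big(\frac1p,\frac1q\Big)=\gamma\Big(\frac13,\frac13\Big)+(1-\gamma)\Big(\frac1{p_1},\frac1{q_1}\Big).
\]
If $\frac1{p_1}+\frac1{q_1}\ge1$, choose $\sigma_1\in[1,p_1)$ and $\sigma_2\in[1,q_1)$ with $\frac1{\sigma_1}+\frac1{\sigma_2}<1+\frac1\kappa$. Otherwise take $\sigma_1=\sigma_2=2$.

Apply Proposition \ref{prop:dec} in each of the variables $y_1,\dots,y_k$, and expand the tensor product. The multipliers $U_\alpha$ and $V_\alpha$ preserve $\mathcal S_0$ and are uniformly bounded, so we absorb them into $f$ and $g$. Each term is then a product of coefficients $c_\alpha$ times an operator $T=B\otimes T_1\otimes\dots\otimes T_k$ as in Theorem \ref{thm:abs}.

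Let $m_i$ be the order of $T_i$ if it comes from some $O_{m_i}$, and let $m_i\coloneqq0$ otherwise. We interpolate part (a) at $(p_1,q_1)$ with part (b), applied to a block of the largest order. If all $m_i$ vanish, we use part (a) at both points. This gives
\[
\|T(f,g)\|_r\lesssim2^{-\gamma\varepsilon\max_im_i}\|f\|_p\|g\|_q\le2^{-\gamma\varepsilon(m_1+\dots+m_k)/k}\|f\|_p\|g\|_q.
\]
The functional $\|\cdot\|_r^{\min\{r,1\}}$ is subadditive, and $\min\{r,1\}>\frac12$. Since $\sum_\alpha|c_\alpha|^{1/2}\lesssim1$ in each variable, these bounds can be summed over all terms, uniformly in $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AU} A. Amenta, G. Uraltsev. The bilinear Hilbert transform in UMD spaces. \emph{Math. Ann.} 378 (2020).

\bibitem{BBL} C. Benea, F. Bernicot, V. Lie. On a hybrid trilinear Hilbert transform. arXiv:2611.02167.

\bibitem{BM} C. Benea, C. Muscalu. Multiple vector-valued inequalities via the helicoidal method. \emph{Anal. PDE} 9 (2016).

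\bibitem{CR} R. Coifman, R. Rochberg. Another characterization of BMO. \emph{Proc. Amer. Math. Soc.} 79 (1980).

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell, C. P\'erez. Extrapolation from $A_\infty$ weights and applications. \emph{J. Funct. Anal.} 213 (2004).

\bibitem{CDO} A. Culiuc, F. Di Plinio, Y. Ou. Domination of multilinear singular integrals by positive sparse forms. \emph{J. London Math. Soc.} 98 (2018).

\bibitem{DL} W. Dai, G. Lu. $L^p$ estimates for bilinear and multi-parameter Hilbert transforms. \emph{Anal. PDE} 8 (2015).

\bibitem{DLMV} F. Di Plinio, K. Li, H. Martikainen, E. Vuorinen. Banach-valued multilinear singular integrals with modulation invariance. \emph{Int. Math. Res. Not.} (2022); arXiv:1909.07236.

\bibitem{Dong} D. Dong. On the bilinear Hilbert transform along two polynomials. \emph{Proc. Amer. Math. Soc.} 147 (2019).

\bibitem{Gra} L. Grafakos. \emph{Modern Fourier Analysis}, third edition. Springer, 2014.

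\bibitem{HZ} D. He, X. Zhu. A Roth theorem in $\RR^2$ and a related ergodic theorem. arXiv:2607.05124.

\bibitem{KLMP} D. Kosz, B. Langowski, M. Mirek, P. Plewa. Polynomial ergodic theorems in the spirit of Dunford and Zygmund. arXiv:2304.03802.

\bibitem{LT1} M. Lacey, C. Thiele. $L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$. \emph{Ann. of Math.} 146 (1997).

\bibitem{LT2} M. Lacey, C. Thiele. On Calder\'on's conjecture. \emph{Ann. of Math.} 149 (1999).

\bibitem{Li} X. Li. Bilinear Hilbert transforms along curves I: the monomial case. \emph{Anal. PDE} 6 (2013).

\bibitem{LX} X. Li, L. Xiao. Uniform estimates for bilinear Hilbert transforms and bilinear maximal functions associated to polynomials. \emph{Amer. J. Math.} 138 (2016).

\bibitem{Lie} V. Lie. On the boundedness of the bilinear Hilbert transform along ``non-flat'' smooth curves. \emph{Amer. J. Math.} 137 (2015).

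\bibitem{MPTT} C. Muscalu, J. Pipher, T. Tao, C. Thiele. Bi-parameter paraproducts. \emph{Acta Math.} 193 (2004).

\bibitem{MTT} C. Muscalu, T. Tao, C. Thiele. Uniform estimates on paraproducts. \emph{J. Anal. Math.} 87 (2002).

\bibitem{RS} F. Ricci, E. M. Stein. Multiparameter singular integrals and maximal functions. \emph{Ann. Inst. Fourier} 42 (1992).

\bibitem{Sil} P. Silva. Vector-valued inequalities for families of bilinear Hilbert transforms and applications to bi-parameter problems. \emph{J. London Math. Soc.} 90 (2014).

\bibitem{Tri} H. Triebel. \emph{Theory of Function Spaces}. Birkh\"auser, 1983.

\bibitem{Full} \emph{The bilinear Hilbert transform in the full range of exponents}. Preprint, arXiv:2612.22828.

\end{thebibliography}

\end{document}
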